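\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cB}{{\cal B}}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sG}{\mathsf G}

\begin{document}

\title{The Monte Carlo Scheme for Second Order BSDEs:\\
Convergence without Monotonicity\\ and Divergence in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cheridito, Soner, Touzi and Victoir derived from second order BSDEs a backward scheme for
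$$
-v_t+f(t,x,v,Dv,D^2v)=0,\qquad v(T,\cdot)=g,
$$
and conjectured that it converges. The scheme is not monotone. We settle the conjecture for forward processes $x+\sigma W$. The answer depends on the regularity of $f$ and on the matrix $\hat a=-2\sigma^{-1}f_\gamma(\sigma')^{-1}$.

If $f$ is smooth and the solution is classical, then the approximations of $v$, $Dv$ and $D^2v$ converge in every dimension, provided that the eigenvalues of $\hat a$ stay in a compact subset of $(0,1+2\e)$. The constant $1+2\e$ is optimal. If $f$ is only Lipschitz, the scheme converges to a viscosity solution when $\hat a-I$ has Hilbert--Schmidt norm at most $\theta<1$. This condition is optimal up to an absolute factor. In particular, for the uncertain volatility model with an arbitrarily narrow band, the scheme can diverge to $+\infty$ in high dimension, even when the solution is $C^\infty$. Finally, after a mollification of the data the scheme converges at an algebraic rate for every uniformly parabolic Bellman equation with bounded Lipschitz data.
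\end{abstract}

\section{Introduction}

Backward stochastic differential equations turn a semi-linear parabolic PDE into a sequence of conditional expectations, which can be computed by simulation. The convergence of this procedure is well understood; see Zhang (2004) and Bouchard and Touzi (2004). To reach PDEs that are non-linear in the Hessian, Cheridito et al.\ (2007) introduced second order BSDEs (2BSDEs), with a process $\Gamma$ representing $D^2v$. In Section 5.4 of the 2005 preprint of that paper, they wrote down a discretization $(Y^N,Z^N,\Gamma^N)$ and conjectured that it converges to $(v,Dv,D^2v)$. The theory of 2BSDEs was taken further by Soner et al.\ (2012), and the discretization became a starting point for high-dimensional solvers such as those of Beck et al.\ (2019) and Pham et al.\ (2021).

The general convergence theorem for fully non-linear equations, due to Barles and Souganidis (1991), requires a monotone scheme. The 2BSDE scheme is not monotone, since $\Gamma^N$ is obtained from $Y^N$ by a kernel that changes sign. Fahim et al.\ (2011) proved convergence of a one-step variant in the range where that variant is monotone. With $\hat a$ as in the abstract, this range is
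\begin{equation}\label{ftw}
\hat a\ge I,\qquad \Tr[\hat a-I]\le2 .
\end{equation}
If each of $d$ variances can be chosen in $[\lambda,\Lambda]$, then \eqref{ftw} forces $\Lambda/\lambda\le1+2/d$. It is thus most restrictive in high dimension, where simulation is needed. Tan (2013) and Guo et al.\ (2015) covered further equations by designing other monotone schemes.

Much less is known without monotonicity. Smears and S\"uli (2016) treat Galerkin methods under a Cordes condition, and Bokanowski et al.\ (2021) treat backward differentiation formulas. Pooley et al.\ (2003) observed numerically that non-monotone finite differences can fail for uncertain volatility models. Recently, Basti and Camilli (2026) studied non-monotone schemes through local comparison, and Zhao and Long (2026) obtained error bounds for stochastic residual methods. To our knowledge the conjecture itself has remained open.

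In this paper we show that it is true for smooth generators, within a sharp range, and false for Lipschitz generators. There are four results.
\begin{enumerate}
\item For smooth $f$ and classical solutions, all three components converge if $\lambda I\le\hat a\le\kappa I$ with $\lambda>0$ and $\kappa<1+2\e$ (Theorem \ref{smooth}). This range does not depend on $d$, and for bounded, uniformly positive $-f_\gamma$ it can always be reached by enlarging $\sigma$. Above $1+2\e$ the scheme fails already for linear equations (Proposition \ref{sharp}).
\item For Lipschitz $f$, convex or not, the scheme converges to a viscosity solution if the Hilbert--Schmidt norm of $\hat a-I$ is at most $\theta<1$ (Theorem \ref{lipschitz}).
\item For the uncertain volatility model, the scheme is exponentially unstable as soon as $(\Lambda-\lambda)\sqrt d\ge C_0\max(\Lambda,\sigma^2)$, for an absolute constant $C_0$. With $\sigma^2\in[\lambda,\Lambda]$ there is a smooth, compactly supported pay-off for which $Y^N_0\to+\infty$ along a subsequence (Theorem \ref{diverge}). This happens even when every frozen-coefficient linear scheme is stable.
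\item For uniformly parabolic Bellman equations, mollifying the data at scale $N^{-\vartheta}$ restores convergence to the viscosity solution, at the rate $N^{-\vartheta}$ and with no restriction on the dimension or the ellipticity ratio (Theorem \ref{control}).
\end{enumerate}

The first result follows Strang's (1964) principle of linearizing around the solution, with kernel bounds in the spirit of Widlund (1966). To these we add a maximum principle for a smoothed version of the error. It makes the constants polynomial in the regularity of the data, which is what the fourth result needs. The second result is a discrete Gaussian form of the contraction argument behind the condition of Cordes (1956). The third rests on a cone of periodic functions that the non-linear scheme preserves and expands. A different failure caused by the dimension, for multilevel Picard approximations, was found by Hutzenthaler and Nguyen (2025).

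Section \ref{notation} defines the scheme. Section \ref{classical} deals with classical solutions. Sections \ref{seclip} and \ref{secdiv} contain the positive and the negative result for Lipschitz generators. Section \ref{seccontrol} treats stochastic control and records what is left open.

\section{Notation and definitions}\label{notation}

Fix $d\ge1$, $T>0$ and a $d$-dimensional Brownian motion $W$. We write ${\cal S}^d$ for the symmetric $d\times d$ matrices, $B'$ for the transpose of $B$, and $|B|=\Tr[BB']^{1/2}$ for its \emph{Hilbert--Schmidt} norm. Euler's number is $\e$. The supremum norm is $\|u\|$, and $\|u\|_{C^k}=\sum_{j\le k}\|D^ju\|$. For functions on $[0,T]\times\R^d$ and $\alpha\in(0,1)$,
$$
\|u\|_\alpha=\|u\|+\sup\frac{|u(t,x)-u(s,y)|}{|t-s|^{\alpha/2}+|x-y|^\alpha},\qquad
\|u\|_{2+\alpha}=\|u\|_\alpha+\|Du\|_\alpha+\|D^2u\|_\alpha+\|u_t\|_\alpha .
$$

Throughout, $f:[0,T]\times\R^d\times\R\times\R^d\times{\cal S}^d\to\R$ is continuous and $L$-Lipschitz in $(y,z,\gamma)$, the function $f(\cdot,\cdot,0,0,0)$ is bounded, and $g$ is bounded and Lipschitz. We consider
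\begin{equation}\label{pde}
-v_t+f(t,x,v,Dv,D^2v)=0\quad\mbox{on }[0,T)\times\R^d,\qquad v(T,\cdot)=g .
\end{equation}
The forward process is $X_t=x+\sigma W_t$ for an invertible matrix $\sigma$, and
$$
\varphi(t,x,y,z,\gamma)=f(t,x,y,z,\gamma)+\tfrac12\Tr[\sigma\sigma'\gamma].
$$

\begin{definition}
Let $h=T/N$ with $hL<1$. Put $t_n=nh$ and $\Delta W_n=W_{t_{n+1}}-W_{t_n}$, and let $\E_n$ denote expectation given $X_{t_n}$. The \emph{2BSDE scheme} starts from $Y^N_N=g(X_T)$, $Z^N_N=Dg(X_T)$ and sets, for $n=N-1,\dots,0$,
\begin{equation}\label{scheme}
\begin{aligned}
Z^N_n&=h^{-1}(\sigma')^{-1}\E_n[\Delta W_n\,Y^N_{n+1}],\qquad
\Gamma^N_n=h^{-1}\E_n[Z^N_{n+1}\Delta W_n']\,\sigma^{-1},\\
Y^N_n&=\E_n[Y^N_{n+1}]-h\,\varphi(t_n,X_{t_n},Y^N_n,Z^N_n,\Gamma^N_n).
\end{aligned}
\end{equation}
\end{definition}

Replacing $v(t,x)$ by $v(t,\sigma x)$, $Z$ by $\sigma'Z$ and $\Gamma$ by $\sigma'\Gamma\sigma$ reduces everything to the case $\sigma=I$, and turns $-2f_\gamma$ into $\hat a$. \emph{All proofs are written for $\sigma=I$.} Let $P_su(x)=\E[u(x+W_s)]$ and $P=P_h$. Gaussian integration by parts gives $(Y^N_n,Z^N_n,\Gamma^N_n)=(y_n,z_n,\gamma_n)(X_{t_n})$, where
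\begin{equation}\label{det}
y_n=Py_{n+1}-h\varphi(t_n,\cdot,y_n,z_n,\gamma_n),\qquad z_n=DPy_{n+1},\qquad\gamma_n=D^2P^2y_{n+2}.
\end{equation}
Here $y_N=g$, and we use the convention $Py_{N+1}=g$.

\section{From a classical solution of the PDE to convergence of the scheme}\label{classical}

In this section we fix $\alpha\in(0,1)$ and $0<\lambda\le\kappa<1+2\e$. The constants $C$ and $q$ may change from line to line. They depend only on $d,T,\sigma,\alpha,L,\lambda,\kappa$, and not on the number $K\ge2$ in the following assumptions.

\medskip\noindent
{\bf (A1)} $f$ is differentiable in $(y,z,\gamma)$, and $(f_y,f_z,f_\gamma)$ is $\alpha$-H\"older continuous in $(y,z,\gamma)$ with constant $K$.

\smallskip\noindent
{\bf (A2)} The PDE \eqref{pde} has a solution with $\|v\|_{2+\alpha}\le K$. The functions
$$
(c,b,a)(t,x)=-(f_y,f_z,2f_\gamma)(t,x,v,Dv,D^2v)
$$
satisfy $\|a\|_\alpha,\|b\|_\alpha,\|c\|_\alpha\le K$.

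\smallskip\noindent
{\bf (A3)} $\lambda\,\sigma\sigma'\le a(t,x)\le\kappa\,\sigma\sigma'$ for all $(t,x)$.

\subsection{Constant coefficients}

For a constant matrix $a$ with $\lambda I\le a\le\kappa I$, define the operators
$$
\cB=\tfrac h2\Tr[(a-I)D^2]P,\qquad G_0={\rm Id},\quad G_1=P,\quad G_k=PG_{k-1}+P\cB G_{k-2}.
$$
They commute with each other, and $\|\cB u\|\le C\|u\|$.

\begin{lemma}\label{kernel}
For $k\ge0$ and $\tau=(k+1)h$, the operator $PG_k$ is the convolution with a smooth kernel $g_k$ satisfying
$$
|D^2g_k(y)|\le C\tau^{-1-d/2}\exp\big(-|y|/(C\sqrt\tau)\big),\qquad\int D^2g_k=0 .
$$
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. For $\zeta=\xi+i\eta\in\mathbb C^d$, put $p=\exp(-\zeta'\zeta/2)$ and $u=-\frac12\zeta'(a-I)\zeta$. The Fourier multiplier of $G_k$ is the upper left entry of $A^k$, where
$$
A=\begin{pmatrix}p&p^2u\\1&0\end{pmatrix}.
$$
The eigenvalues of $A$ are $p\nu$, where $\nu^2=\nu+u$.

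Let $\zeta=\xi\ne0$ be real and $s=|\xi|^2/2$. Then $p=\e^{-s}$ and $-(\kappa-1)s\le u\le s$. If $u\ge-1/4$, the roots are real and $|\nu|\le1+u^+<\e^s$. If $u<-1/4$, they are complex conjugate, and
$$
|\nu|^2=-u\le(\kappa-1)s<2\e s\le\e^{2s}.
$$
So the spectral radius of $A$ is less than one at every real $\xi\neq0$.

On the strip $|\eta|\le1$, the matrix $A$ is bounded and its spectral radius tends to $0$ as $|\xi|\to\infty$. Near $\zeta=0$, one eigenvalue is close to $0$ and the other equals $1-\frac12\zeta'a\zeta+O(|\zeta|^4)$. By compactness there is therefore $\eta_0>0$, uniform in $a$, such that
$$
|A^k|\le C\exp\big(-k\min(|\xi|^2,1)/C+Ck|\eta|^2\big)\qquad\mbox{for }|\eta|\le\eta_0 .
$$
In the Fourier inversion formula for $D^2g_k(y)$, shift the contour by $\eta=\eta_0\tau^{-1/2}y/|y|$. This gives
$$
|D^2g_k(y)|\le C\e^{-\eta_0|y|/\sqrt\tau}\int(|\xi|^2+\tau^{-1})\,\e^{-|\xi|^2/2-k\min(|\xi|^2,1)/C}\,d\xi ,
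$$
and the last integral is at most $C\tau^{-1-d/2}$. The multiplier of $D^2PG_k$ vanishes at $0$, so $\int D^2g_k=0$.
\end{proof}

\subsection{Variable coefficients}

\begin{lemma}\label{stable}
Let $a,b,c$ be functions of $(t,x)$ with $\lambda I\le a\le\kappa I$, $|b|,|c|\le L$ and $\|a\|_\alpha,\|b\|_\alpha,\|c\|_\alpha\le K$. Write $a_n=a(t_n,\cdot)$, and similarly $b_n,c_n$. Let $R_n$ be bounded measurable functions, let $w_N=w_{N-1}=0$, and for $1\le n\le N-1$ let
\begin{equation}\label{lin}
w_{n-1}=P\Big(w_n+h\big\{\tfrac12\Tr[(a_n-I)D^2Pw_{n+1}]+b_n'Dw_n+c_nw_n+R_n\big\}\Big).
\end{equation}
If $N\ge CK^q$, then $\max_n\|w_n\|_{C^2}\le CK^{2/\alpha}\log N\,\max_n\|R_n\|$.
\end{lemma}

\begin{proof}
Put $M=\max_n\|w_n\|_{C^2}$, which is finite, $M^0=\max_n\|w_n\|$ and $R=\max_n\|R_n\|$. Extend $w_n$ and $R_n$ by $0$ for $n\ge N$.

\smallskip\noindent
{\it Step 1: $M$ is controlled by $M^0$.}
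Fix $(n,x)$, and form $\cB$ and $G_k$ with the constant matrix $a_n(x)$. Then \eqref{lin} reads $w_{l-1}=Pw_l+P\cB w_{l+1}+hP\tilde R_l$, where
$$
\tilde R_l=\tfrac12\Tr[(a_l-a_n(x))D^2Pw_{l+1}]+\ell_l+R_l,\qquad\ell_l=b_l'Dw_l+c_lw_l .
$$
Let $2h\le r^2\le1$ and $J=\lceil r^2/h\rceil$. Iterating $J$ times gives
$$
w_n=PG_{J-1}(w_{n+J}+\cB w_{n+J+1})+PG_{J-2}\cB w_{n+J}+h\sum_{k=0}^{J-1}PG_k\tilde R_{n+1+k}.
$$
By Lemma \ref{kernel}, the Hessians of the first two terms are bounded by $Cr^{-2}M^0$. For $l=n+1+k$ and $\tau=(k+1)h$ we have
$$
|\tilde R_l(y)-\ell_l(x)|\le CKM(\tau^{\alpha/2}+|y-x|^\alpha)+R .
$$
Since $\int D^2g_k=0$, it follows that $|D^2PG_k\tilde R_l(x)|\le C(KM\tau^{\alpha/2-1}+R\tau^{-1})$. At most $N$ terms of the sum are non-zero. Using also $\|Dw\|\le C(\|w\|+\|D^2w\|)$, we obtain
$$
M\le Cr^{-2}M^0+CKr^\alpha M+CR\log N .
$$
Choose $r$ so that $CKr^\alpha=1/2$. This is allowed if $N\ge CK^q$, and it gives
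\begin{equation}\label{schauder}
M\le CK^{2/\alpha}M^0+CR\log N .
\end{equation}

\noindent
{\it Step 2: a maximum principle for the smoothed solution.}
Let $\delta=h^{1/3}\le1$, $Q=P_{\delta^2}$ and $u_n=Qw_n$. Then $\|u_n-w_n\|\le C\delta^2M$, and $\|D^ju_n\|\le C\delta^{2-j}M$ for $j=2,3,4$. By \eqref{lin}, $\|w_{n-1}-w_n\|\le Ch(M+R)$, so
$$
\|D^2P^2u_{n+1}-D^2u_n\|\le Ch\delta^{-2}(M+R).
$$
Moreover $\|QP(a_nU)-a_nQPU\|\le CK\delta^\alpha\|U\|$ for bounded $U$, and the same holds for $b_n$ and $c_n$. Apply $Q$ to \eqref{lin} and expand $Pu_n=u_n+\frac h2\Delta u_n+O(h^2\delta^{-2}M)$. With $\omega=K\delta^\alpha+h\delta^{-2}$, the result is
$$
u_{n-1}=u_n+h\big\{\tfrac12\Tr[a_nD^2u_n]+b_n'Du_n+c_nu_n\big\}+O\big(h(R+\omega M)\big).
$$
By Taylor's formula, the first two terms on the right, evaluated at $x$, differ by $O(h^2\delta^{-2}M)$ from
$$
(1+hc_n(x))\,\E\big[u_n\big(x+hb_n(x)+a_n(x)^{1/2}W_h\big)\big].
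$$
Hence $\|u_{n-1}\|\le(1+Lh)\|u_n\|+Ch(R+\omega M)$. Summing over $n$ and using $\delta^2\le\omega$, we get
\begin{equation}\label{maxp}
M^0\le C(R+\omega M).
\end{equation}

Since $\omega\le2Kh^{\alpha/3}$, the term containing $M$ can be absorbed when \eqref{maxp} is inserted in \eqref{schauder}, provided that $N\ge CK^q$.
\end{proof}

\subsection{Convergence and the optimality of $1+2\e$}

\begin{theorem}\label{smooth}
Assume {\rm(A1)--(A3)}. There are $C$ and $q$ such that, for $N\ge CK^q$, all $x$ and all $n<N$,
$$
|Y^N_n-v(t_n,X_{t_n})|+|Z^N_n-Dv(t_n,X_{t_n})|+|\Gamma^N_n-D^2v(t_n,X_{t_n})|\le CK^qN^{-\alpha/2}\log N .
$$
\end{theorem}

\begin{proof}
Put $u_n=y_n-v(t_n,\cdot)$, $w_n=Pu_{n+1}$ for $n<N$, and $w_N=0$. Then $w_{N-1}=0$. Let $M_n=\max_{l\ge n}\|w_l\|_{C^2}$ and $\varphi^*=\varphi(\cdot,\cdot,v,Dv,D^2v)$, so that $\varphi^*=v_t+\frac12\Delta v$. By It\^o's formula, (A2) and \eqref{det},
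\begin{align}
u_n&=w_n-h\{\varphi(t_n,\cdot,y_n,z_n,\gamma_n)-\varphi^*(t_n,\cdot)\}+O(Kh^{1+\alpha/2}),\label{e1}\\
z_n-Dv(t_n,\cdot)&=Dw_n+O(Kh^{\alpha/2}),\label{e2}\\
\gamma_n-D^2v(t_n,\cdot)&=D^2Pw_{n+1}+O(Kh^{\alpha/2}).\label{e3}
\end{align}
Take $N$ so large that $Kh^{\alpha/2}\le1$. If $M_n\le1$, then the Lipschitz continuity of $\varphi$ gives
\begin{equation}\label{e4}
\|u_n-w_n\|\le Ch .
\end{equation}
Expand the bracket in \eqref{e1} to first order by (A1), and apply $P$. Since $w_{n-1}=Pu_n$ and $\varphi_\gamma=(I-a)/2$ along $v$, we obtain \eqref{lin} with
$$
\|R_n\|\le CK^2(h^{\alpha/2}+M_n^{1+\alpha})\qquad\mbox{whenever }M_n\le1 .
$$
The functions $w_l$, $l\ge n$, depend only on $R_l$, $l>n$. So Lemma \ref{stable}, applied with the other $R_l$ set to zero, shows that if $M_{n+1}\le1$, then
$$
M_n\le A(h^{\alpha/2}+M_{n+1}^{1+\alpha}),\qquad A=CK^{2+2/\alpha}\log N .
$$
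For $N\ge CK^q$ we have $(2Ah^{\alpha/2})^{1+\alpha}\le h^{\alpha/2}\le1$. Backward induction from $M_{N-1}=0$ then gives $M_0\le2Ah^{\alpha/2}$. The claim follows from \eqref{e2}--\eqref{e4}.
\end{proof}

\begin{proposition}\label{sharp}
Let $f=-\frac12\Tr[a\gamma]$ for a constant positive definite matrix $a$, and assume that $\sigma^{-1}a(\sigma')^{-1}$ has an eigenvalue $\kappa_0>1+2\e$. Then, for each $x$, the sequence $(Y^N_0)$ is unbounded for all $g$ in a residual subset of $C_b^\infty(\R^d)$.
\end{proposition}

\begin{proof}
The map $g\mapsto Y^N_0$ is a continuous linear functional on the Fr\'echet space $C_b^\infty$. If the claim fails, the Banach--Steinhaus theorem gives $k$ and $C$ with $|Y_0^N|\le C\|g\|_{C^k}$ for all $g$ and $N$.

Let $\xi$ be a unit eigenvector for $\kappa_0$, and take $g(y)=\cos(\xi'(y-x)/\sqrt h)$. By \eqref{det}, $y_{N-m}=\e^{-m/2}c_mg$, where
$$
c_0=1,\qquad c_1=1+u,\qquad c_{m+1}=c_m+uc_{m-1},\qquad u=-\tfrac12(\kappa_0-1)<-\e .
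$$
Both characteristic roots have modulus $\sqrt{|u|}>\sqrt\e$. Hence $Y_0^N=\e^{-N/2}c_N$ grows exponentially along a subsequence, whereas $\|g\|_{C^k}=O(N^{k/2})$. This is a contradiction.
\end{proof}

\section{Lipschitz generators: convergence to a viscosity solution}\label{seclip}

We now drop (A1)--(A3) and assume instead:

\medskip\noindent
{\bf (A4)} There is $\theta<1$ such that
$|\varphi(t,x,y,z,\gamma)-\varphi(t,x,y,z,\tilde\gamma)|\le\frac\theta2|\sigma'(\gamma-\tilde\gamma)\sigma|$ for all arguments.

\medskip\noindent
This says that $|\hat a-I|\le\theta$ wherever $f_\gamma$ exists. In particular, the PDE is uniformly parabolic.

\subsection{An estimate in Wiener chaos}

Fix the starting point $x$ and $\beta>0$. For sequences $\psi=(\psi_n)_{n<N}$ of functions, put
$$
\|\psi\|_N^2=h\sum_{n<N}t_{n+1}^{1/2}\,\e^{\beta t_n}\,\E|\psi_n(X_{t_n})|^2
$$
and
$$
(\sY\psi)_n=h\sum_{l\ge n}P^{l-n}\psi_l,\qquad
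(\sZ\psi)_n=h\sum_{l\ge n+1}DP^{l-n}\psi_l,\qquad
(\sG\psi)_n=h\sum_{l\ge n+2}D^2P^{l-n}\psi_l ,
$$
where the sums stop at $N-1$. We include continuous time as the case $N=\infty$, $h=0$:
$$
\|\psi\|_\infty^2=\int_0^Tt^{1/2}\e^{\beta t}\,\E|\psi(t,X_t)|^2dt,\qquad
\sY\psi(t,\cdot)=\int_t^TP_{s-t}\psi(s,\cdot)\,ds,
$$
with $\sZ=D\sY$ and $\sG=D^2\sY$. Let $\mathbb H_N$ be the Hilbert space with norm $\|\cdot\|_N$. (Thus $\|\cdot\|_\infty$ is not the supremum norm.)

\begin{lemma}\label{hardy}
For all $N\le\infty$,
\begin{gather*}
\|\sG\psi\|_N\le2\|\psi\|_N,\qquad
\|\sY\psi\|_N+\|\sZ\psi\|_N\le\big(h+2/\beta+\sqrt{2\pi/\beta}\big)\|\psi\|_N,\\
|\sY\psi(0,x)|\le\sqrt2\,T^{1/4}\|\psi\|_N .
\end{gather*}
\end{lemma}

\begin{proof}
It suffices to treat $N<\infty$. For $\psi\in C_c^\infty$ the case $N=\infty$ follows by passing to the limit in Riemann sums, and it extends by density.

We have $|P_su|^2\le P_su^2$ and $|DP_su|^2\le s^{-1}P_su^2$. So the second estimate follows from Young's convolution inequality and the bounds
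$$
h\sum_{j\ge0}\e^{-\beta jh/2}\le h+2/\beta,\qquad h\sum_{j\ge1}(jh)^{-1/2}\e^{-\beta jh/2}\le\sqrt{2\pi/\beta}.
$$
The third is the Cauchy--Schwarz inequality.

For the first, let $H_\mu(t,\cdot)$, $\mu\in\mathbb N_0^d$, be the space-time Hermite polynomials centered at $x$. They are orthogonal for the law of $X_t$, with $\E H_\mu(t,X_t)^2=\mu!\,t^{|\mu|}$. They satisfy $P_{s-t}H_\mu(s,\cdot)=H_\mu(t,\cdot)$ and $\partial_iH_\mu=\mu_iH_{\mu-e_i}$. Hence, if $\psi_l$ is a combination of the $H_\mu(t_l,\cdot)$ with $|\mu|=k$, then
$$
\E|D^2P^{l-n}\psi_l(X_{t_n})|^2=k(k-1)\,t_n^{k-2}\,t_l^{-k}\,\E|\psi_l(X_{t_l})|^2 .
$$
Different degrees $k$ remain orthogonal, so we may fix $k\ge2$. Put $p=k/2-3/4$. For $l>n$ we have $n/l\le(n+1)/(l+1)$ and $\e^{\beta t_n}\le\e^{\beta t_l}$. Therefore the norm of $\sG$ in degree $k$ is at most $\sqrt{k(k-1)}$ times the $\ell^2$ operator norm of the matrix
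$$
m_{nl}=\frac1l\Big(\frac{n+1}{l+1}\Big)^p1_{\{l\ge n+2\}} .
$$
We apply Schur's test with the vector $(n+1)^{-1/2}$. For the rows,
$$
\sum_lm_{nl}(l+1)^{-1/2}\le(n+1)^p\sum_{l\ge n+2}l^{-p-3/2}\le\frac{(n+1)^{-1/2}}{p+1/2}.
$$
For the columns,
$$
\sum_nm_{nl}(n+1)^{-1/2}=\frac1{l(l+1)^p}\sum_{j=1}^{l-1}j^{p-1/2}\le\frac{(l+1)^{-1/2}}{p+1/2}.
$$
Indeed, for $k\ge3$ the last sum is at most $l^{p+1/2}/(p+1/2)$, and $p\ge1/2$. For $k=2$ it is at most $\frac43(l-1)^{3/4}$, and $(l-1)^{3/4}(l+1)^{1/4}\le l$. Thus the norm in degree $k$ is at most $2\sqrt{k(k-1)}/(k-1/2)\le2$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{lipschitz}
Under {\rm(A4)}, the PDE \eqref{pde} has a bounded continuous viscosity solution $v$ with locally square integrable $D^2v$ such that, for every $x$, $Y^N_0\to v(0,x)$ and
$$
\sum_{n<N}\int_{t_n}^{t_{n+1}}\sqrt t\;\E\big[|Z^N_n-Dv(t,X_t)|^2+|\Gamma^N_n-D^2v(t,X_t)|^2\big]dt\to0 .
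$$
\end{theorem}

If the PDE has comparison, as assumed in Cheridito et al.\ (2007), then $v$ is of course its only bounded viscosity solution.

\begin{proof}
{\it Step 1: a contraction.}
Let $\Theta g$ denote the triple $(P_{T-t}g,DP_{T-t}g,D^2P_{T-t}g)$, restricted to the grid if $N<\infty$. The process $M_t=DP_{T-t}g(X_t)$ is a martingale with $dM_t=D^2P_{T-t}g(X_t)dW_t$, and $\E|D^2P_{T-t}g(X_t)|^2$ increases with $t$. Hence
\begin{equation}\label{terminal}
\|\Theta g\|_N^2\le C\,\E\big[g(X_T)^2+|Dg(X_T)|^2\big]
\end{equation}
with $C$ independent of $N$. Define
$$
\Phi_N(\psi)=\varphi\big(\cdot,\cdot,\Theta g-(\sY\psi,\sZ\psi,\sG\psi)\big).
$$
By (A4) and Lemma \ref{hardy}, we can fix $\beta$ and $\theta'<1$ such that $\Phi_N$ is a $\theta'$-contraction of $\mathbb H_N$ for all large $N\le\infty$. Let $\psi^N$ be its fixed point. For $N<\infty$, iterating \eqref{det} shows that
$$
(y_n,z_n,\gamma_n)_{n<N}=\Theta g-(\sY\psi^N,\sZ\psi^N,\sG\psi^N).
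$$
Set $v=P_{T-t}g-\sY\psi^\infty$.

\smallskip\noindent
{\it Step 2: convergence.}
Let $\varepsilon>0$. Choose $\tilde\psi$ and $\tilde g$ in $C_c^\infty$ with $\|\tilde\psi-\psi^\infty\|_\infty\le\varepsilon$ and $\E[(|g-\tilde g|^2+|Dg-D\tilde g|^2)(X_T)]\le\varepsilon^2$. The function $\tilde v=P_{T-t}\tilde g-\sY\tilde\psi$ is smooth with bounded derivatives. Its residual
$$
r=\tilde\psi-\varphi(\cdot,\cdot,\tilde v,D\tilde v,D^2\tilde v)
$$
is bounded and continuous, and $\|r\|_\infty\le C\varepsilon$ by Lemma \ref{hardy} and \eqref{terminal}.

Restrict $\tilde\psi$ and $r$ to the grid. The discrete triple $\Theta\tilde g-(\sY\tilde\psi,\sZ\tilde\psi,\sG\tilde\psi)$ consists of Riemann sums, and differs uniformly by $O(h)$ from $(\tilde v,D\tilde v,D^2\tilde v)$. Also $\|r\|_N\to\|r\|_\infty$. Together with \eqref{terminal}, this gives
$$
\limsup_{N\to\infty}\|\psi^N-\tilde\psi\|_N\le\frac1{1-\theta'}\limsup_{N\to\infty}\|\Phi_N(\tilde\psi)-\tilde\psi\|_N\le C\varepsilon .
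$$
By Lemma \ref{hardy}, both the scheme and $v$ are then within $C\varepsilon+o(1)$ of $\tilde v$, at the point $(0,x)$ and in the norm of the statement. Let $\varepsilon\to0$.

\smallskip\noindent
{\it Step 3: $v$ is a viscosity solution.}
Let $\pi_k$ be the truncation to $[-k,k]$. The generator $\pi_k\circ\varphi$ has the same Lipschitz constants as $\varphi$. Its fixed point $\psi_k\in\mathbb H_\infty$ is bounded, and so does not depend on $x$. Moreover,
$$
\|\psi_k-\psi^\infty\|_\infty\le(1-\theta')^{-1}\|\pi_k\psi^\infty-\psi^\infty\|_\infty\to0 .
$$
The function $v_k=P_{T-t}g-\sY\psi_k$ is bounded and continuous. It lies in $W^{1,2}_{p,\rm loc}$ for all $p<\infty$, and it solves
$$
\partial_tv_k+\tfrac12\Delta v_k=\pi_k\varphi(t,x,v_k,Dv_k,D^2v_k)
$$
almost everywhere. This equation is uniformly parabolic, so $v_k$ also solves it in the viscosity sense (Crandall et al., 2000).

Linearizing around $(y,z,\gamma)=0$, we see that $v_k$ solves a linear equation whose diffusion matrix lies between $(1-\theta)I$ and $(1+\theta)I$, and whose other coefficients and free term are bounded uniformly in $k$. By the maximum principle and the Krylov--Safonov estimate (Krylov, 1987), the $v_k$ are uniformly bounded and equicontinuous on $[0,T]\times\R^d$. By Lemma \ref{hardy} they converge to $v$, in $\mathbb H_\infty$ and at $(0,x)$. So $v$ has a bounded continuous version, independent of $x$, and $v_k\to v$ locally uniformly. The stability of viscosity solutions completes the proof.
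\end{proof}

\section{Lipschitz generators: divergence in high dimension}\label{secdiv}

Let $0<\lambda<\Lambda$. The uncertain volatility model of Avellaneda et al.\ (1995), in its version with $d$ uncorrelated arithmetic assets, has the generator
$$
f_0(\gamma)=-\frac12\sum_{j=1}^d\max(\lambda\gamma_{jj},\Lambda\gamma_{jj}).
$$
In this section $\sigma=\sigma_0I$ with $\sigma_0>0$.

\begin{theorem}\label{diverge}
There is an absolute constant $C_0$ with the following property. If
\begin{equation}\label{large}
(\Lambda-\lambda)\sqrt d\ge C_0\max(\Lambda,\sigma_0^2),
\end{equation}
then there exist $g\in C_c^\infty(\R^d)$, a Lipschitz function $k(t,x)$ with compact support and a sequence $N_j\to\infty$ such that the following hold.

\noindent{\bf 1.} For $f=f_0+k$, the PDE \eqref{pde} has a compactly supported $C^\infty$ solution.

\noindent{\bf 2.} For $f=f_0$ and for $f=f_0+k$, and for every starting point, $\max_n\E|Y^{N_j}_n|\to\infty$.

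\noindent{\bf 3.} If $\lambda\le\sigma_0^2\le\Lambda$, then in both cases $Y^{N_j}_0\to+\infty$ for every starting point.
\end{theorem}

\begin{remark}
For $f=f_0+k$, the 2BSDE has a solution in the admissible class of Cheridito et al.\ (2007), so this is a counterexample to their conjecture under its own hypotheses. Take $\lambda\le\sigma_0^2\le\Lambda\le2\lambda$. Then all frozen-coefficient schemes are stable by Lemma \ref{kernel}, and $|\hat a-I|\le\Xi:=(\Lambda-\lambda)\sqrt d/\sigma_0^2$. The scheme converges if $\Xi<1$, and it can diverge if $\Xi\ge2C_0$. Thus (A4) is optimal up to an absolute factor, and Theorem \ref{smooth} fails for Lipschitz generators however close $\Lambda/\lambda$ is to one.
\end{remark}

We normalize $\sigma_0=1$. For $f=f_0$ we then have
$$
-\varphi(\gamma)=\frac{b_0}2\Tr[\gamma]+\frac{b_1}2\sum_j|\gamma_{jj}|,\qquad b_0=\frac{\Lambda+\lambda}2-1,\quad b_1=\frac{\Lambda-\lambda}2 .
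$$
Put $\mu=\frac32b_1\sqrt d$. Since $|b_0|\le\max(\Lambda,1)$ and $\Lambda-\lambda<\Lambda$, a large $C_0$ in \eqref{large} ensures that
\begin{equation}\label{consts}
\mu\ge12\,\e^6,\qquad\tfrac32|b_0|\le\mu/12,\qquad d\ge d_0 ,
\end{equation}
where $d_0$ is the absolute constant in the next lemma.

\subsection{An expanding cone}

On the torus $(\R/2\pi\mathbb Z)^d$ with normalized measure, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ be the $L^2$ product and norm. Define
$$
\xi_j=\sqrt2\cos x_j,\qquad\Psi=\binom d2^{-1/2}\sum_{i<j}\xi_i\xi_j,\qquad S(w)=\frac1{\sqrt d}\sum_j|\partial_j^2w| .
$$
Then $\|\Psi\|_2=1$ and $\Delta\Psi=-2\Psi$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{Slip}
\|S(w)-S(\tilde w)\|_2\le\|\Delta(w-\tilde w)\|_2 .
\end{equation}

\begin{lemma}\label{clt}
There is $d_0$ such that $\langle S(\Psi),\Psi\rangle\ge2/3$ for all $d\ge d_0$.
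\end{lemma}

\begin{proof}
The $\xi_j$ are bounded, independent and identically distributed, with mean $0$ and variance $1$. With $\Sigma=\sum_j\xi_j$,
$$
\Psi=\frac{\Sigma^2-\sum_j\xi_j^2}{\sqrt{2d(d-1)}},\qquad
S(\Psi)=\frac{\sqrt2}{d\sqrt{d-1}}\sum_j|\xi_j|\,|\Sigma-\xi_j| .
$$
As $d\to\infty$, the pair $(\Psi,S(\Psi))$ converges in law to $\big((\zeta^2-1)/\sqrt2,\ \sqrt2\,\E|\xi_1|\,|\zeta|\big)$, where $\zeta$ is standard normal. All its moments are bounded in $d$. Therefore
$$
\langle S(\Psi),\Psi\rangle\to\E|\xi_1|\cdot\E\big[|\zeta|(\zeta^2-1)\big]=\frac{2\sqrt2}\pi\sqrt{\frac2\pi}=\frac4{\pi^{3/2}}>\frac23 .\qedhere
$$
\end{proof}

Run the scheme with $f=f_0$ and terminal condition $\Psi(\sqrt{3/h}\,x)$. Then $y_{N-m}(x)=u_m(\sqrt{3/h}\,x)$ for functions $u_m$ on the torus that do not depend on $h$.

\begin{lemma}\label{cone}
Under \eqref{consts}, $\langle u_m,\Psi\rangle\ge2^m$ for all $m\ge0$.
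\end{lemma}

\begin{proof}
In the torus variable, $P$ becomes $Q=\exp(\frac32\Delta)$. Put $w_{-1}=Q\Psi$ and $w_m=Q^2u_m$ for $m\ge0$. By \eqref{det},
\begin{equation}\label{rec}
w_{m+1}=Qw_m+Q^2F(w_{m-1}),\qquad F(w)=\tfrac32b_0\Delta w+\mu S(w).
\end{equation}

Let ${\cal E}$ be the space of functions that are even in each variable, symmetric under permutations of the variables, and invariant under the shift by $(\pi,\dots,\pi)$. It contains $\Psi$ and is preserved by $Q$ and $F$. Functions in ${\cal E}$ contain only modes $\prod_j\cos(k_jx_j)$ with $\sum_jk_j$ even, that is, with $|k|^2$ even. By symmetry, the modes with $|k|^2=2$ add up to a multiple of $\Psi$. Hence
$$
w_m={\rm const}+p_m\Psi+w_m^\perp ,
$$
where $w_m^\perp$ contains only modes with $|k|^2\ge4$. Let $r_m=\|\Delta w_m^\perp\|_2$ and $\rho=\e^{-3}$. Then $Q\Psi=\rho\Psi$. On the modes with $|k|^2\ge4$, the norm of $Q$ is at most $\rho^2$, and the norm of $\Delta Q^2$ is at most $4\rho^4$.

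We claim that
\begin{equation}\label{inv}
p_m>0\quad\mbox{and}\quad r_m\le p_m/6\qquad\mbox{for all }m\ge-1 .
\end{equation}
This is clear for $m=-1,0$, where $p_{-1}=\rho$, $p_0=\rho^2$ and $r_{-1}=r_0=0$. Assume it for $m-1$ and $m$. Then $\|\Delta w_{m-1}\|_2\le3p_{m-1}$. By \eqref{consts}, \eqref{Slip} and Lemma \ref{clt},
\begin{align*}
\|F(w_{m-1})\|_2&\le4\mu p_{m-1},\\
\langle F(w_{m-1}),\Psi\rangle&\ge-\tfrac\mu6p_{m-1}+\mu\big(\tfrac23p_{m-1}-r_{m-1}\big)\ge\tfrac\mu3p_{m-1}.
\end{align*}
Inserting these bounds in \eqref{rec} gives
$$
p_{m+1}\ge\rho p_m+\tfrac13\rho^2\mu p_{m-1},\qquad r_{m+1}\le\rho^2r_m+16\rho^4\mu p_{m-1}.
$$
Since $96\rho^2<1/3$, we get $6r_{m+1}\le p_{m+1}$, which proves \eqref{inv}.

Finally $\rho^2\mu/3\ge4$, so $p_{m+1}\ge4p_{m-1}$. Hence $\rho^2\langle u_m,\Psi\rangle=p_m\ge\rho^22^m$.
\end{proof}

\subsection{Proof of Theorem \ref{diverge}}

Choose disjoint balls $B(x_j,3R_j)$ in the unit ball, and cut-off functions $\chi_j\in C_c^\infty(B(x_j,3R_j))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B(x_j,2R_j)$. Let $\chi$ be smooth with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For integers $m_j\ge2$, put $N_j=m_j^4$, $h_j=T/N_j$ and
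$$
\bar g_j(x)=2^{-m_j/2}\,\Psi\big(\sqrt{3/h_j}\,x\big),\qquad
v(t,x)=\sum_{j\ge1}\chi\Big(\frac{T-t}{h_j}\Big)\chi_j(x)\,\bar g_j(x).
$$
We choose $m_j$ so large that the $j$-th term has $C^{j+2}$ norm at most $2^{-j}$ in $(t,x)$. Further lower bounds on $m_j$, depending on $j$ and $R_j$, are imposed below. Then $v$ is smooth with compact support. Let
$$
g=v(T,\cdot),\qquad k=v_t-f_0(D^2v).
$$
This proves 1. Note that $k(t,x)=0$ for $x\in B(x_j,3R_j)$ and $t\le T-h_j$. Below, $C$ depends only on $d,\lambda,\Lambda,T$.

Fix $j$, and write $N=N_j$, $h=h_j$. Let $y_n$ be the scheme for $(f,g)$, where $f=f_0$ or $f=f_0+k$. Let $\bar y_n$ be the scheme for $(f_0,\bar g_j)$. We compare them in the norm
$$
\|u\|_*=\sup_x|u(x)|\exp\big(-|x-x_j|/\sqrt h\big),
$$
in which $P$, $hD^2P$ and $hD^2P^2$ are bounded by $C$. The functions $g-\bar g_j$ and $k(t_n,\cdot)$, $n<N$, are bounded by $C$ and vanish on $B(x_j,2R_j)$. So their $*$-norms are at most $C\exp(-2R_j/\sqrt h)$. By \eqref{det} and induction,
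$$
\|y_{N-m}-\bar y_{N-m}\|_*\le C^{m+1}\exp\big(-2R_j/\sqrt h\big).
$$
Take $n=N-m_j$, and recall that $h^{-1/2}=m_j^2/\sqrt T$. If $m_j$ is large enough, we obtain $|y_n-\bar y_n|\le1$ on $B(x_j,R_j)$.

The scheme for $f_0$ is positively homogeneous. By Lemma \ref{cone}, the average of $|\bar y_n|$ over a period cell is therefore at least $2^{m_j/2}/\|\Psi\|$. For large $m_j$, complete period cells fill at least half of $B(x_j,R_j)$. Enlarging $m_j$ once more, we get
$$
\int_{B(x_j,R_j)}|y_n|\,dx\ge j .
$$
Since $t_n\ge T/2$, the density of $X_{t_n}$ on the unit ball is bounded below, uniformly in $j$, for each starting point. This proves 2.

If $\lambda\le1\le\Lambda$, then $|b_0|\le b_1$, so $f_0(\gamma)+\frac12\Tr[\gamma]\le0$. Hence $y_l\ge Py_{l+1}-h\|k\|$ for all $l$. With $C_1=\|g\|+T\|k\|$, it follows that $Y^N_n\ge-C_1$, and
$$
Y^N_0\ge\E[Y^N_n]-C_1\ge\E|Y^N_n|-3C_1 .
$$
This proves 3. \qed

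\begin{remark}
The same conclusions hold for the one-step variant of Fahim et al.\ (2011), in which $\gamma_n=D^2Py_{n+1}$. Use the frequency $\sqrt{6/h}$ in place of $\sqrt{3/h}$, and put $w_m=Qu_m$ with $Q=\exp(3\Delta)$. Then $w_{m+1}=Qw_m+2QF(w_m)$, and the proof of Lemma \ref{cone} goes through, since $Q$ now has the multipliers that $Q^2$ had before. So some dimension-dependent restriction such as \eqref{ftw} is unavoidable for that scheme.
\end{remark}

\section{Stochastic control}\label{seccontrol}

The instability of Section \ref{secdiv} is caused by the corners of $f$, and a small amount of smoothing removes it. Let $U$ be a countable set, and
\begin{equation}\label{bellman}
f(t,x,y,z,\gamma)=-\sup_{u\in U}\Big\{\tfrac12\Tr[a^u(t,x)\gamma]+b^u(t,x)'z+c^u(t,x)y+r^u(t,x)\Big\}.
\end{equation}
Countability is no restriction for a separable control set and coefficients continuous in $u$. We assume:

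\medskip\noindent
{\bf (A5)} The functions $a^u,b^u,c^u,r^u$ are bounded and Lipschitz in $(t,x)$, uniformly in $u$, and $\lambda\sigma\sigma'\le a^u\le\kappa\sigma\sigma'$ with $0<\lambda\le\kappa<1+2\e$.

\medskip\noindent
For bounded, uniformly elliptic $a^u$, the last condition holds when $\sigma$ is a large multiple of $I$. Let $v$ be the unique bounded viscosity solution of \eqref{pde}, which is the value function of the control problem. Let $f^\varepsilon$ be the mollification of $f$ in $(y,z,\gamma)$, and $g^\varepsilon$ that of $g$, with smooth non-negative kernels supported in balls of radius $\varepsilon\le1$.

We use the theorem of Evans and Krylov, in the form for H\"older coefficients due to Safonov; see Krylov (1987, 2018). It states the following. For an operator \eqref{bellman} satisfying (A5) there are $\alpha\in(0,1)$ and $C$, depending only on $d,T$ and the constants in (A5), such that for each $g\in C_b^3$ the PDE has a solution with $\|v\|_{2+\alpha}\le C(1+\|g\|_{C^3})$.

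\begin{theorem}\label{control}
Assume {\rm(A5)}. There are $\vartheta>0$ and $C$ such that the scheme \eqref{scheme}, applied to $(f^\varepsilon,g^\varepsilon)$ with $\varepsilon=N^{-\vartheta}$, satisfies
$$
\max_n|Y^N_n-v(t_n,X_{t_n})|\le CN^{-\vartheta}
$$
for all large $N$ and all starting points.
\end{theorem}

\begin{proof}
An average of suprema is the supremum of the averages over measurable selections of $u$. Hence $f^\varepsilon$ is again of the form \eqref{bellman}, and it satisfies (A5) with constants independent of $\varepsilon$. So the PDE with data $(f^\varepsilon,g^\varepsilon)$ has a solution $v^\varepsilon$ with $\|v^\varepsilon\|_{2+\alpha}\le C\varepsilon^{-2}$.

Since $|f^\varepsilon-f|+|g^\varepsilon-g|\le C\varepsilon$, the functions $v^\varepsilon\pm C\varepsilon\,\e^{C(T-t)}$ are a classical supersolution and subsolution of \eqref{pde}. Therefore $\|v^\varepsilon-v\|\le C\varepsilon$.

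The gradient of $f^\varepsilon$ in $(y,z,\gamma)$ is bounded, and $-2f_\gamma^\varepsilon$ lies between $\lambda\sigma\sigma'$ and $\kappa\sigma\sigma'$. This gradient is Lipschitz in $(y,z,\gamma)$ with constant $C/\varepsilon$, and in $(t,x)$ with constant $C(1+|y|+|z|+|\gamma|)/\varepsilon$. Hence (A1)--(A3) hold with $K=C\varepsilon^{-3}$. Theorem \ref{smooth} gives, for $N\ge C\varepsilon^{-3q}$,
$$
\max_n|Y^N_n-v(t_n,X_{t_n})|\le C\varepsilon+C\varepsilon^{-3q}N^{-\alpha/2}\log N .
$$
Any $\vartheta<\alpha/(2+6q)$ will do.
\end{proof}

\begin{remark}
For the uncertain volatility model with $\lambda\le\sigma_0^2\le\Lambda\le2\lambda$, the smoothed scheme converges in every dimension, while the unsmoothed one can diverge.

We have assumed a constant $\sigma$ and exact conditional expectations, so regression errors are not analyzed here. The range (A3) is independent of $d$, but the constants in Theorems \ref{smooth} and \ref{control} are not. We have not tried to optimize $C_0$, and our value is very large. Theorem \ref{diverge} also leaves open whether the unsmoothed scheme converges when $\sigma_0^2$ is much larger than $(\Lambda-\lambda)\sqrt d$.
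\end{remark}

\end{document}
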